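# Krieger's theorem for flows: almost Borel, Borel and finitary universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quas and Soo proved that the time-one map of a weak mixing Hölder suspension flow contains every non-atomic ergodic automorphism of smaller entropy. We show that the flow itself contains every free Borel flow of smaller entropy, up to a null set. For locally constant roofs, and for every Reeb flow of positive entropy on a closed 3-manifold, no null set is needed and subshifts embed finitarily. For general Hölder roofs both refinements fail, which answers a question of Burguet.

## 1. Introduction

A *Borel flow* is a jointly Borel action of $\mathbb R$ on a standard Borel space. An action is *free* if all stabilizers are trivial. An *embedding* is an injective equivariant Borel map. A set is *null* if it has measure zero for every invariant probability measure. A *Hölder suspension* is the suspension flow, under a positive Hölder roof $f$, over an infinite irreducible shift of finite type. We present the latter as an edge shift, with shift map $\sigma$.

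Consider a flow or homeomorphism of topological entropy $h$. It is **Borel universal** if every free Borel action of the same group, all of whose ergodic measures have entropy less than $h$, embeds in it. It is **almost Borel universal** if this holds after deleting an invariant null set from the source. A homeomorphism is **finitarily universal** if both of the following hold.

- **(F1)** Every aperiodic subshift of topological entropy less than $h$ has an embedding that is continuous at every point outside a null set.
- **(F2)** Every subshift with a non-atomic ergodic measure of entropy less than $h$ has an embedding mod 0 whose continuity points have full measure.

### Previous results

Quas and Soo [QS1] proved the theorem quoted in the abstract and deduced it for geodesic flows on negatively curved surfaces. After further work in [QS2], the strongest known extension is due to Burguet [Bu] and Chandgotia–Meyerovitch [CM]: homeomorphisms with almost weak specification are almost Borel universal, and measures can be realized with full support. These results embed actions of discrete groups and discard a null set.

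Quas and Soo asked when (F2) holds [QS1, Question 1]. Burguet asked whether almost weak specification implies finitary universality for aperiodic subshifts [Bu, Question 1.1].

Hochman [H1, H2] proved that mixing shifts of finite type are Borel universal; see [CU] for other symbolic targets. For flows, Rudolph [Ru] constructed generating cross-sections with two return times, modulo measure zero. Slutsky [S1] constructed everywhere defined Borel cross-sections with two return times, without a generating property.

### New results

A continuous flow $T$ on a compact metric space $Y$ has **property (S)** if for each $\varepsilon>0$ there is a positive function $M_\varepsilon(L)=o(L)$ as follows. Given finitely many compact intervals $I_j$ of length at most $L$, at mutual distance at least $M_\varepsilon(L)$, and points $y_j$, some $y$ satisfies $d(T^ty,T^ty_j)<\varepsilon$ for all $j$ and $t\in I_j$.

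This holds whenever $T^1$ has almost weak specification. In particular it holds for topologically weak mixing Hölder suspensions ([QS1, Proposition 5], [QS2]) and mixing Anosov flows [Bo].

**Theorem A.** *A flow with property (S) and $0<h<\infty$ is almost Borel universal as a flow. The embedding can be chosen to send every invariant probability measure to a fully supported one.*

Applying this to the unit suspension of an automorphism recovers the main theorem of [QS1].

For left-infinite paths $p,p'$ ending at a vertex, and right-infinite paths $q,q'$ starting there, put
$$\Delta=\sum_{i\in\mathbb Z}\big[f(\sigma^i(p.q))-f(\sigma^i(p'.q))-f(\sigma^i(p.q'))+f(\sigma^i(p'.q'))\big].$$
Call $f$ **twisting** if $\Delta\ne0$ whenever $p\ne p'$ and $q\ne q'$. An example is $1+\sum_{k\ge1}3^{-k}y_0y_k$ on $\{0,1\}^{\mathbb Z}$.

**Theorem B.** *Let $T$ be one of the following:*

1. *a topologically weak mixing Hölder suspension with locally constant roof;*
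2. *a Hölder suspension with twisting roof;*
3. *a smooth Reeb flow of positive entropy on a closed 3-manifold.*

*Then $T$ is Borel universal. Every map $T^t$, $t\neq0$, is Borel universal and finitarily universal.*

Case 3 includes every positive-entropy geodesic flow of a closed surface, with no curvature assumption. Case 1 gives a generator theorem. Suppose $a/b\notin\mathbb Q$ and $e^{-ha}+e^{-hb}=1$. Then every free Borel flow with ergodic entropies below $h$ has a cross-section with gaps $a,b$ whose gap sequence determines the point.

**Theorem C.** *There is a topologically weak mixing Hölder suspension over $\{0,1\}^{\mathbb Z}$ such that neither it nor its time-one map is Borel universal, and the time-one map fails both (F1) and (F2).*

So the null set in Theorem A cannot be removed in general, and Burguet's question has a negative answer.

**Corollary D.** *Topologically weak mixing Hölder suspensions and smooth mixing Anosov flows are classified by entropy, up to Borel isomorphism off periodic orbits and null sets. Among the flows of Theorem B(1) and geodesic flows of closed connected negatively curved surfaces, only the periodic orbits need be removed.*

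For example, the geodesic flows of any two closed hyperbolic surfaces are Borel conjugate off their closed orbits.

I do not characterize all Hölder roofs for which the conclusion of Theorem B holds.

The proof of Theorem A adapts the multiscale gluing of [QS1, Bu, CM]. The main new tool is Proposition 3, which solves a cohomological equation at every point. Accumulating many small corrections is an idea from [Ru, S1]. The category argument for Theorem C is related to [GJKS, S2], and its roof to [QS1, Example 1].

## 2. Standard tools

**Markers.** For each $N$, a free Borel automorphism has a Borel set that every orbit visits with gaps $N$ or $N+1$ [H2, §3]. A free Borel flow has a Borel cross-section [W]. By thinning and subdividing, its gaps can be put in any prescribed interval $[R,R+1]$.

By a *zero-dimensional system* we mean a free homeomorphism of a zero-dimensional separable metrizable space, where either the space is compact or every half-orbit is dense. Such a system has clopen marker sets. In the compact case use Krieger's marker lemma [Kr]. Otherwise take a nonempty clopen set with return times at least $N^2$ and subdivide the gaps. The system induced on a clopen marker set is again zero-dimensional in this sense.

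**Generators** [H2, Corollary 1.2]. If all invariant measures of a free Borel automorphism $(C,S)$ have entropy less than $\log|A|$, where $|A|\geq2$, there is a Borel map $a:C\to A$ with $x\mapsto(a(S^ix))_i$ injective.

**Local entropy** [BK]. Let $B_L(p,\varepsilon)$ be the closed Bowen ball for the time interval $[0,L]$. If $\nu$ is ergodic with finite entropy greater than $h''>0$, there are $\varepsilon_0,L_0$ and a set $\Gamma$ with $\nu(\Gamma)>3/4$ such that
$$\nu(B_L(p,\varepsilon_0))\le e^{-h''L}\qquad(p\in\Gamma,\ L\ge L_0).\tag{1}$$
For flows, apply [BK] to an ergodic time-$t$ map. Along with $\varepsilon_0$, we fix $\tau_0>0$ such that $d(T^sy,y)\le\varepsilon_0/2$ for all $y$ and $|s|\le\tau_0$.

## 3. Flows with specification

**Lemma 1.** *Let $T$ be a continuous flow on a compact metric space $Y$ that is not uniquely ergodic, and let $0<h'<h<\infty$. There are $\varepsilon>0$ and $\eta\in(0,1/20)$ such that, for all large $R$, there are $o\in Y$ and a finite set $P\subset Y$ with $|P|\ge e^{h'R}$ as follows.*

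*Put $I=[0,\eta R]$ and $J=[3\eta R,(1-2\eta)R]$. Say that $y$ **carries** $p\in P$ at time $t$ if, for some $|s|\le\eta R$,*
$$d(T^{t+u}y,T^uo)\le\varepsilon\ \ (u\in I),\qquad d(T^{t+s+u}y,T^up)\le\varepsilon\ \ (u\in J).$$
*If $y$ carries $p$ at $t$ and $p'$ at $t'$, with $|t-t'|\le2R/3$, then $|t-t'|<4\eta R$ and $p=p'$.*

*Proof.* Take an ergodic $\nu$ satisfying (1) with $h''>h'$, and another ergodic measure $\nu'$. Choose a continuous $\chi$ with $\int\chi\,d\nu=0$ and $\int\chi\,d\nu'=1$. Choose $\varepsilon\le\varepsilon_0/8$ so that $\chi$ varies by less than $1/3$ over distances at most $2\varepsilon$. Choose $\eta$ with $h''(1-17\eta)>h'$.

For large $R$, the ergodic theorem gives a point $o$ whose $\chi$-average over $I$ exceeds $2/3$. It also gives a set $\Gamma'$, with $\nu(\Gamma')>3/4$, of points whose average is less than $1/3$ over every subinterval of $[0,R]$ of length $\eta R$. We choose $P$ inside $\Gamma''=\Gamma'\cap T^{-9\eta R}\Gamma$, which has measure greater than $1/2$.

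Say that $p'$ *conflicts with* $p$ if, for some $|s|\le6\eta R$,
$$d(T^up',T^{u+s}p)\le2\varepsilon\qquad(9\eta R\le u\le(1-8\eta)R).$$
Put $L=(1-17\eta)R$. Fix $p$ and restrict $s$ to an interval of length $\tau_0$. Then $T^{9\eta R}$ maps all conflicting points of $\Gamma''$ into one ball $B_L(\cdot,\varepsilon_0)$ centred in $\Gamma$. So the points of $\Gamma''$ conflicting with $p$ have measure at most $(R/\tau_0)e^{-h''L}$. For large $R$ we can therefore choose at least $e^{h'R}$ points, none conflicting with an earlier one.

Suppose $y$ carries $p$ at $t$ and $p'$ at $t'\ge t$. If $4\eta R\le t'-t\le2R/3$, then on $t'+I$ the orbit of $y$ follows both $o$ and part of the segment of $p$. This contradicts the bounds on averages. Hence $t'-t<4\eta R$. Each of $p,p'$ then conflicts with the other, so $p=p'$. ∎

We note a consequence:
$$\text{if $y$ carries some $p$, }\ T^sy=y\ \text{ and }\ |s|\le R/3,\ \text{ then } s=0.\tag{2}$$
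Indeed, a nonzero such $s$ has a multiple in $[R/3,2R/3]$.

**Proposition 2.** *Theorem A holds for free Borel flows $(X,\varphi)$ whose entropies are bounded by some $h_0<h$.*

*Proof.* First, $T$ is not uniquely ergodic. Take $\nu$ and $p$ as in (1), and $L$ large. By (S) and compactness, some orbit visits $B_L(p,\varepsilon_0/2)$ at all times $2kL$, $k\ge0$. A limit of its empirical measures gives $B_L(p,\varepsilon_0)$ mass at least $\tau_0/(2L)>e^{-h''L}$, so it differs from $\nu$.

Fix $h_0<h_1<h'<h$ and apply Lemma 1. Take $R\geq3$ so large that
$$M_{\varepsilon/2}(R)\le\eta R,\qquad 6\lceil e^{h_1R}\rceil\le|P|,\qquad h_0(R+1)<h_1R.$$
Choose $\zeta\in(0,1/10)$ with
$$\frac{h_0(R+1)}{1-\zeta}<h_1R,\qquad\frac{(2R+3)\zeta}{1-\zeta}<\frac1{10}.$$
Let $C$ be a cross-section with gaps in $[R,R+1]$ and return map $S$. The *cell* of $x\in C$ is the orbit segment from $x$ to $Sx$.

**Step 1: erased cells.** Put $\varepsilon_n=2^{-n-1}\varepsilon$ and $N_0=1$. Choose integers $N_n\ge10N_{n-1}$ so large that $m_n=\lceil M_{\varepsilon_n}(2N_n(R+1))/R\rceil$ satisfies
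$$2m_n/N_n\le\zeta2^{-n}/N_{n-1}.\tag{3}$$
Choose Borel sets $C\supset C_1\supset C_2\supset\cdots$ with $S$-gaps in $[N_n,2N_n]$. To obtain $C_n$, take markers with gaps about $3N_n/2$ and move each forward into $C_{n-1}$. Put
$$Z_n=\bigcup_{0\le j<2m_n}S^jC_n,\qquad G=C\setminus\bigcup_nZ_n.$$
By (3), Borel–Cantelli and the ergodic theorem, we may delete an invariant null set so that each point of $C$ lies in finitely many $Z_n$, and $G$ has frequency at least $1-\zeta$ along every half-orbit of $S$.

Let $S_G$ be the return map to $G$. By the frequency bound and Abramov's formula, all its invariant measures have entropy less than $h_1R$. So it has a generator $a$ with $\lceil e^{h_1R}\rceil$ values.

**Step 2: announcing the erasures.** For $x\in G$, let $w(x)$ be the empty word if $Sx\in G$. Otherwise let $w(x)=1^k0$, where $k$ is the integer part of the flow time from $x$ to $S_Gx$. Let the bit $e(x)$ record which case occurs. If $j\geq1$ cells are skipped, then $|w(x)|\le j(2R+3)$. So $|w|$ has mean less than $1/10$ for every invariant measure on $G$.

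Call $x$ a *renewal* if $\sum_{0\le j<n}|w(S_G^jx)|<n$ for all $n\ge1$. The partial sums of $|w|-1$ tend to $-\infty$ almost surely, and the last time they attain their maximum is a renewal. Off a null set, every orbit therefore has infinitely many renewals in both directions.

We define a word $s(x)$ and a letter $b(x)\in\{0,1,\text{blank}\}$ by backward recursion, starting with $s$ empty at each renewal. If $w(x)s(S_Gx)$ is empty, then $b(x)$ is blank and $s(x)$ is empty. Otherwise split off its first letter:
$$b(x)\,s(x)=w(x)\,s(S_Gx).$$
The renewal inequalities ensure that the right side is empty on reaching the previous renewal, so the definition is consistent. Since the words $1^k0$ are prefix-free,
$$s(x),\ b(x),\ e(x)\ \text{ determine }\ w(x)\ \text{ and }\ s(S_Gx).\tag{4}$$
Between renewals, the number of non-blanks equals the total length of the words $w$. Deleting another null set, blanks have frequency at least $9/10$ along every half-orbit of $S_G$.

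Encode $(a(x),b(x),e(x))$ injectively as a label $p(x)\in P$.

**Step 3: the map.** We construct Borel maps $\psi_n:X\to Y$, equivariant on each half-open orbit interval between consecutive points of $C_n$. Each value on $C_n$ is the first point of a fixed dense sequence satisfying the open conditions below.

For $\psi_1$, require that in the cell of each $x\in G$ the orbit follows $o$ on $I$ and $p(x)$ on $J$, with error less than $\varepsilon/2$. This is possible by (S).

Fix a sequence $(y_n)$ visiting every nonempty open subset of $Y$ infinitely often. Require $\psi_{n+1}$ to be within $\varepsilon_n$ of $\psi_n$ outside the cells of $Z_n$, and within $\varepsilon_n$ of $y_n$ on $S^{m_n}C_n$. The prescribed segments have length at most $2N_n(R+1)$ and are at least $m_nR$ apart, so (S) applies.

Every compact orbit segment avoids the cells of $Z_n$ for large $n$. Hence $\psi=\lim\psi_n$ exists and is equivariant. For $x\in G$, the point $\psi(x)$ carries $p(x)$ at time $0$.

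By (3), the set $S^{m_n}C_n\setminus\bigcup_{j>n}Z_j$ has positive measure for every invariant measure on $C$. It is mapped within $2\varepsilon_n$ of $y_n$. This gives full support.

**Step 4: injectivity.** Suppose $\psi(z)=\psi(z')$. Let $(t_i)$ and $(t'_j)$ be the times at which the two orbits visit $G$.

The times $t_i$ with a blank have lower density at least $0.81/(R+1)$. Each is within $2R/3$ of a visit of $z'$ to $C$, and each such visit serves at most two of them. Visits of $z'$ to $C\setminus G$ have upper density at most $0.1/R$. So, arbitrarily far in the past, there are pairs with $|t_i-t'_j|\le2R/3$ and a blank at $t_i$.

For such a pair, Lemma 1 shows that the labels agree and $|t_i-t_j'|<4\eta R$. In particular both words $s$ are empty. By (4), the words $w$ agree, and so do the next words $s$. The next two gaps therefore differ by at most $1$, so
$$|t_{i+1}-t'_{j+1}|\le4\eta R+1\le2R/3.$$
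By induction, all subsequent labels agree.

Each $t_i$ is within $4\eta R$ of at most one $t'_j$, so these matchings are compatible. The two bi-infinite $a$-names thus agree under the matching, and $z'=\varphi_sz$ with $|s|<4\eta R$. By (2), $s=0$. ∎

## 4. A controlled cohomological equation

Let $K=\{-1,0,1\}$. Let $(C,S)$ be a free Borel automorphism and $g:C\times K^{\mathbb Z}\to\mathbb R$ a Borel function. In the application, $g$ is the timing error of a cell, and $c\in K^{\mathbb Z}$ says which cells are shortened or lengthened.

For fixed $x$ write $g_i(c)=g(S^ix,\sigma^ic)$. A **move** for $c$ is a finitely supported $m\in K^{\mathbb Z}$, supported where $c$ vanishes. Define
$$\Phi_m(k)=\sum_{i<k}\big(g_i(c+m)-g_i(c)\big),\qquad E(m)=\Phi_m(+\infty),\qquad\|m\|=\sup_k|\Phi_m(k)|.$$
We call $E(m)$ the *effect* of $m$.

We call $(C,S,g)$ a **control system of size $\delta>0$** if it satisfies (C1), (C2), and one of (C3a), (C3b).

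- **(C1)** $|g(x,c)-\delta c_0|\le\delta/10$.
- **(C2)** If $k\ge1$ and $c_i=c'_i$ for $|i|<k$, then $|g(x,c)-g(x,c')|\le v_k:=100^{-k}\delta$.
- **(C3a)** $g(x,c)=g(x,0)+\ell(c_0)$, where $\ell(0)=0$ and $\ell(1)/\ell(-1)$ is irrational.
- **(C3b)** For each $n$ there is $\eta_n>0$ such that, for all $x$ and $c$,
$$|E(m+m')-E(m)-E(m')|\ge\eta_n$$
whenever $m,m'$ are nonzero moves supported in one interval of length $n$, with $m$ entirely to the left of $m'$.

**Proposition 3.** *For every control system there are a Borel map $c:C\to K$ and a bounded Borel function $u$ such that*
$$g\big(x,(c(S^ix))_{i}\big)=u(Sx)-u(x)\qquad\text{for every }x\in C.$$
*If $(C,S)$ is a zero-dimensional system and $g$ is continuous, then $c$ and $u$ can be chosen continuous at every point outside an invariant null set.*

**Lemma 4 (tuning).** *Given a control system and $0<\rho<\delta$, there is $M$ as follows. Let $x\in C$, let $I$ be an interval of $M$ integers, let $c$ vanish at the odd sites of $I$, and let $|\tau|\le2\delta$. Then some move $m$ supported in $I$ satisfies $|E(m)-\tau|<\rho$ and $\|m\|<10\delta$.*

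*Proof.* Changing one zero to $s=\pm1$ is a *single move*. By (C1) and (C2), it satisfies
$$sE(m)\in[3\delta/4,5\delta/4],\qquad\|m\|\le5\delta/4.$$

Under (C3a), the numbers $p\ell(1)+q\ell(-1)$ with integers $p,q\ge0$ are dense in $\mathbb R$. Finitely many suffice to approximate every $\tau$. Order the corresponding single moves by stepping towards zero until one kind is exhausted. The running sums stay in $[-3\delta,3\delta]$, which proves this case.

Now assume (C3b). Suppose $m_1,\dots,m_q$ are supported in intervals $I_1<\dots<I_q$ at mutual distance at least $2D$. Put $\xi=5q\sum_{k\ge D}v_k$. Then
$$\Big|E\Big(\sum_j m_j\Big)-\sum_j E(m_j)\Big|\le\xi,\qquad
\Big\|\sum_j m_j\Big\|\le\max_j\Big|\sum_{l<j}E(m_l)\Big|+\max_j\|m_j\|+\xi.\tag{5}$$
To see this, let $I_j$ be the interval nearest to a site $i$. By (C2), the increments of $g_i$ fail to add by at most $2\sum_{l\ne j}v_{d(i,I_l)}$. Summing over $i$ gives at most $4q\sum_{k\ge D}v_k$. Moreover, $\Phi_{m_l}(i)$ is within $\sum_{k\ge D}v_k$ of $E(m_l)$ for $l<j$, and of $0$ for $l>j$. This proves (5).

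In each step below we first fix the number of moves, then space them so that $\xi<\rho/8$. All bounds are uniform in $x$ and $c$.

*A nonzero move of small effect.* Take $\lceil20\delta/\rho\rceil$ single moves, with signs chosen to keep the running sums of effects in $[-5\delta/4,5\delta/4]$. Two running sums, counting the empty one, differ by at most $\rho/8$. The moves between them add up to a nonzero move with $|E|\le\rho/4$ and norm at most $4\delta$.

*A lower bound on the effect.* Take two such moves $m,m'$, far apart but within an interval of uniformly bounded length $n$. By (C3b) and (5), one of $m,m',m+m'$ has norm at most $5\delta$ and
$$\eta_n/3\le|E|\le3\rho/4.$$
Call such a move *fine*.

*Reaching $\tau$.* Choose $q$ with $q\eta_n/3\ge6\delta$. Reserve three odd sites, followed by $2q$ intervals each containing a fine move. At least $q$ fine moves have effects of the same sign; by symmetry, say positive. Make negative single moves at the three reserved sites. Their effects sum to a number in $[-15\delta/4,-9\delta/4]$. Add positive fine moves until the sum first exceeds $\tau$. The overshoot is at most $3\rho/4$, and (5) gives both conclusions. ∎

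**Lemma 5 (renormalization).** *Given a control system of size $\delta$, there are a marker set $C'\subset C$, with return map $S'$ and return times $n(x)\in\{N,N+1\}$, and Borel choices of three distinct words $w_x^s\in K^{n(x)}$ ($x\in C'$, $s\in K$), as follows.*

*For $c'\in K^{\mathbb Z}$, let $w(x,c')$ be the concatenation of the words $w^{c'_j}_{(S')^jx}$, with the word for $j=0$ starting at site $0$.*

1. *The function $g'(x,c')=\sum_{0\le i<n(x)}g_i(w(x,c'))$ defines a control system of size $\delta/2$ on $(C',S')$.*
2. *For $0\le k\le n(x)$ we have $\big|\sum_{0\le i<k}g_i(w(x,c'))\big|\le50\delta$.*
3. *The three words differ in at most $N/2$ positions, and $w_x^0$ is zero at all of them.*

*In the continuous zero-dimensional case, $C'$ can be chosen clopen and the words locally constant.*

*Proof.* Take $M$ from Lemma 4 with $\rho=\delta/200$. Put $N=2M+2$ and choose a marker set $C'$.

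**A baseline.** For $x\in C'$ define a sequence $c$, zero at negative and odd sites, as follows. At successive even $i\ge0$, evaluate $\sum_{0\le j<i}g_j$ with zeros at all undecided sites. Put $c_i=-1$ if this is positive, and $c_i=1$ otherwise.

The number evaluated is within $\delta/99$ of the final sum $Q_i=\sum_{0\le j<i}g_j(c)$. Both $Q_{i+1}-Q_i$ and $Q_{i+2}-Q_i$ lie in $c_i[0.8\delta,1.2\delta]$. By induction, $|Q_i|\le1.3\delta$ for all $i\geq0$.

Changing $c$ outside $[0,n(x))$ changes the sums with $i\le n(x)$ by at most $2\delta/99$. So there is a word of length $n(x)$, zero at odd sites, all of whose extensions satisfy $|Q_i|<2\delta$ for $0\le i\le n(x)$. Choose such a word for each $x\in C'$. From now on, $c$ denotes their concatenation along the orbit.

**The three words.** By Lemma 4, choose a move $m$ for $c$, supported in $[1,M]$, with effect within $\rho$ of $-\sum_{0\le i<n(x)}g_i(c)$. Then choose moves $m^{\pm1}$ for $c+m$, supported in $[M+1,2M]$, with effects within $\rho$ of $\pm\delta/2$. All three have norm less than $10\delta$. Put $m^0=0$ and
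$$w_x^s=(c+m+m^s)|_{[0,n(x))}.$$
These words are distinct and satisfy assertion 3.

No move touches the first or last site of its block. So the moves of other blocks change any partial sum in this block by at most $2\sum_{k\ge2}v_k<\delta/1000$. The same bound holds for the influence of this block's moves on the sum over all outside sites. Hence
$$|g'(x,c')-c'_0\delta/2|\le2\rho+\delta/500<\delta/20,$$
which is (C1). The partial sums are at most $2\delta+20\delta+20\delta+\delta/1000$ in absolute value, which gives assertion 2.

If $c',c''$ agree for $|j|<k$, their concatenations differ only at distance at least $k+1$ from the block. Thus
$$|g'(x,c')-g'(x,c'')|\le2\sum_{j\ge k+1}v_j\le100^{-k}\delta/2,$$
which is (C2).

A nonzero move of the new system is a nonzero move of the old one with the same effect. Order is preserved, and lengths of supporting intervals grow by a factor of at most $N+1$. So (C3b) is inherited.

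Under (C3a), choose $m^{\pm1}$ independently of $x$. Their effects are nonnegative integer combinations of $\ell(1),\ell(-1)$, and have opposite signs. A rational ratio would make the two coefficient vectors negative multiples of each other, which is impossible. So (C3a) is inherited.

Every choice was made from a finite list subject to Borel conditions. In the continuous case these conditions are open in $x$, by (C2) and compactness of $K^{\mathbb Z}$. A finite open cover of $C'$ is refined by a clopen partition, so the choices can be made locally constant. ∎

*Proof of Proposition 3.* Iterate Lemma 5 to obtain control systems $(C^n,S_n,g^n)$ of size $2^{-n}\delta$, with $C^0=C$. For $x\in C^n$, its *parent* $\pi x\in C^{n+1}$ is the first point of its block. Call $x$ *active* if the three words of its parent differ at the position of $x$.

By substitution, a function $C^{n+1}\to K$ determines a function $C^n\to K$. Let $c^{n,m}$ be the function on $C^n$ obtained from the zero function on $C^m$.

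For every $x\in C^n$, the value $c^{n,m}(x)$ is eventually constant in $m$. Indeed, if some $\pi^jx$, $j\ge0$, is inactive, then its value does not depend on higher levels, and it determines the value at $x$. If all $\pi^jx$ are active, assertion 3 gives $c^{n,m}(x)=0$ for all $m$.

Let $c^n$ be the limit and put $H_n(x)=g^n(x,(c^n(S_n^ix))_i)$. The limits are compatible with substitution, so $H_{n+1}$ is the sum of $H_n$ over a block. For $x\in C^n$, let $u_n(x)$ be the sum of $H_n$ from $\pi x$ up to, but excluding, $x$. Assertion 2 gives $|u_n|\le50\cdot2^{-n}\delta$. Hence
$$u=\sum_{n\ge0}u_n\circ\pi^n$$
converges uniformly on $C$.

The sum $U_m(x)$ of its first $m$ terms is the sum of $H_0$ from $\pi^mx$ up to, but excluding, $x$. Therefore
$$U_m(Sx)-U_m(x)=H_0(x)-1_{C^m}(Sx)\,H_m(\pi^mx).$$
Since $|H_m|\le2^{1-m}\delta$, letting $m\to\infty$ proves the equation with $c=c^0$.

In the continuous case, let $F_n$ be the set of $x\in C^n$ for which all $\pi^jx$ are active. By assertion 3, it occupies a proportion at most $2^{n-m}$ of the points of $C^n$ in each level-$m$ block. So it is null. The function $c^n$ is locally constant outside $F_n$. If the orbit of $x$ avoids every $F_n$, each term of the series is continuous at $x$, and so is $u$. ∎

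## 5. Exact embeddings into suspensions

**Proposition 6.** *Let $T$ be as in Theorem B(1) or B(2), and let $0<h'<h$. For all large $R$ there is a finite set $A$ with $|A|\ge e^{h'R}$ as follows. Let $(C,S)$ be a free Borel automorphism with a generator $a:C\to A$, and let $r:C\to[R,R+1]$ be Borel. Then the suspension of $S$ under $r$ embeds in $T$.*

*If $(C,S)$ is a zero-dimensional system and $a,r$ are continuous, the restriction of the embedding to $C$ is continuous at every point outside a null set.*

*Proof.* Since $f$ is Hölder, there are $\kappa$ and $\theta<1$ such that its Birkhoff sums satisfy
$$|f^{(n)}(y)-f^{(n)}(y')|\le\kappa\theta^k\quad\text{if $y,y'$ agree on }[-k,n+k).\tag{6}$$
Fix a vertex. For a loop $w$ there, let $L(w)$ be the sum of $f$ over one copy of $w$ in $w^\infty$. Every occurrence of $w$ takes time within $\kappa$ of $L(w)$.

Every loop is uniquely a word in first-return loops. Choose two distinct first-return loops $\gamma,\gamma'$.

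In the locally constant case, first recode so that $f$ depends on one edge, and arrange $L(\gamma)/L(\gamma')\notin\mathbb Q$. This is possible because the loop lengths lie in a finitely generated group. If all their ratios were rational, they would generate a cyclic group containing all periods. That contradicts weak mixing [QS1, Proposition 5].

**The cells.** There is a finite set $U$ of loops, all with the same number of edges, beginning with $\gamma$ and ending with $\gamma'$, such that
$$\log|U|>h'\lambda,\qquad\lambda:=\max_{w\in U}L(w)+\kappa.$$
Indeed, take an ergodic base measure $\nu$ with $h(\nu)/\int f\,d\nu>h'$. The Shannon–McMillan and ergodic theorems give $e^{n(h(\nu)-o(1))}$ paths with $n$ edges and $f$-sum at most $n(\int f\,d\nu+o(1))$. Keep a fixed proportion with common endpoints, and add a fixed prefix and suffix.

Let $k$ exceed the number of edges in a member of $U$. Put
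$$\kappa'=4\kappa+2\max(L(\gamma),L(\gamma'))+1,\qquad\delta=100\kappa',$$
$$j=\lfloor\delta/L(\gamma)\rfloor,\qquad j'=\lfloor\delta/L(\gamma')\rfloor,\qquad R_0=kL(\gamma)+(1+j')L(\gamma').$$
Let $p=\lfloor(R-R_0)/\lambda\rfloor$. Let $A$ consist of the words $w_1\cdots w_p(\gamma')^l$, where $w_i\in U$ and $l\ge0$ is maximal subject to
$$R_0+L(w_1\cdots w_p)+lL(\gamma')\le R.$$
Then $|A|=|U|^p\ge e^{h'R}$ for large $R$. For $a\in A$ define the cells
$$W(a,-1)=\gamma^k\gamma'a,\qquad W(a,0)=\gamma^k(\gamma')^{1+j'}a,\qquad W(a,1)=\gamma^{k+j}(\gamma')^{1+j'}a.$$
Every occurrence of $W(a,s)$ takes time within $\kappa'-1$ of $R+s\delta$.

In a one-sided or two-sided concatenation, cells begin exactly at the maximal runs of at least $k$ copies of $\gamma$. So such a concatenation determines its cells and their parameters.

**The control system.** Let $y(x,c)$ be the concatenation of the cells $W(a(S^ix),c_i)$, with cell $0$ starting at the origin. Let $F(x,c)$ be the time taken by cell $0$, and set $g(x,c)=F(x,c)-r(x)$.

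Condition (C1) holds by construction. Condition (C2) follows from (6) once $R$ is so large that the number $n$ of edges in each cell satisfies $\theta^n\le1/100$.

In the locally constant case, (C3a) holds with $\ell(1)=jL(\gamma)$ and $\ell(-1)=-j'L(\gamma')$.

In the twisting case, cut at a cell boundary between two nonzero moves $m,m'$. Then $E(m+m')-E(m)-E(m')$ equals $\Delta$ for two distinct pasts and two distinct futures, so it is nonzero. It depends continuously on the data and control sequences, which range over a compact set. Up to translation, there are finitely many pairs of moves in an interval of length $n$. This gives (C3b).

**The embedding.** Take $c,u$ from Proposition 3 and write $y(x),F(x)$ for the resulting values. Then $F=r+u\circ S-u$. Define
$$\psi(x,t)=T^{t-u(x)}(y(x),0).$$
Since $T^{F(x)}(y(x),0)=(y(Sx),0)$, we have $\psi(x,r(x))=\psi(Sx,0)$. So $\psi$ is equivariant.

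If two points have the same image, their $a$-names agree up to a shift, so they lie on one orbit. If they were distinct, the image orbit would be periodic, and hence so would the $a$-name. This is impossible because $S$ is free and $a$ is a generator. The continuity assertion follows from Proposition 3. ∎

## 6. Reeb flows

We use Katok's horseshoe theorem for flows [Ka, LY, LS]; see also [Me]. It states the following. For a smooth flow without fixed points on a closed 3-manifold, and $0<h'<h$, there is a compact hyperbolic invariant set $\Lambda$ of entropy greater than $h'$ that is a continuous factor of a Hölder suspension.

**Lemma 7.** *A flow as in Theorem B(3) contains subflows, of entropy arbitrarily close to $h$, that are topologically conjugate to Hölder suspensions with twisting roofs.*

*Proof.* **An injective coding.** Take $\Lambda$ as above. It has a periodic orbit and positive entropy, so Lemma 1 applies to it with some exponent $h''>h'$.

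For $p\in P$, lift the segments of $o$ and $p$ to the suspension. Extend their words on both sides by a number of edges depending only on $\varepsilon$. Join and pad them to form a loop $w_p$ at a fixed vertex. By (6) and uniform continuity of the factor map, this can be done with a constant $\kappa_1$, independent of $R$ and $p$, such that:

- every occurrence of $w_p$ takes time within $\kappa_1$ of $R$;
- the image orbit carries $p$ at a time within $\kappa_1$ of the start of that occurrence.

Concatenation gives a continuous equivariant map $\Pi$ from a Hölder suspension over $P^{\mathbb Z}$ into $\Lambda$. Suppose two points have the same image. Consecutive carrying times differ by $R$ up to an error $3\kappa_1$. For large $R$, Lemma 1 and induction in both directions therefore match their symbols. The points then differ by a time shift of size at most $4\eta R+2\kappa_1\le R/3$, which vanishes by (2).

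So $\Pi$ is injective. Its domain has entropy at least $\log|P|/(R+\kappa_1)>h'$.

**Twisting.** We use the classical area formula for the temporal distance of a contact flow. Let $f$ be the roof of the domain of $\Pi$. Pass to a high block presentation, and take $p\ne p'$ and $q\ne q'$ at a common vertex.

The images under $\Pi(\cdot,0)$ of $p.q$, $p'.q$, $p'.q'$ and $p.q'$ lie in a small flow box over a transverse disc $D$, of time length less than $\min f$. Their projections to $D$ are distinct, since $\Pi$ is injective.

Points with the same future lie on one local weak stable manifold, and points with the same past lie on one local weak unstable manifold. In $D$ these give two nearly horizontal and two nearly vertical $C^1$ arcs. Each horizontal arc meets each vertical arc exactly once, at one of the four projected points. Arcs of the same kind coincide or are disjoint, so here they are disjoint. Thus they bound a Jordan quadrilateral $Q$.

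Lift $\partial Q$ along strong stable and strong unstable leaves. Passing from $p.q$ to $p'.q$ changes the suspension's time coordinate by
$$\sum_{i\ge0}\big[f(\sigma^i(p'.q))-f(\sigma^i(p.q))\big].$$
Passing from $p'.q$ to $p'.q'$ changes it by
$$\sum_{i<0}\big[f(\sigma^i(p'.q))-f(\sigma^i(p'.q'))\big].$$
The other two sides are analogous, and the total displacement is $-\Delta$.

The contact form is invariant, so it vanishes on strong leaves. In the flow box it equals $dt+\omega$, where $\omega$ is a 1-form on $D$ and $d\omega$ is an area form. By Stokes' theorem, $|\Delta|=|\int_Qd\omega|>0$. ∎

## 7. Proofs of Theorems A and B and Corollary D

### Borel and almost Borel universality

First let $T$ be as in Theorem B, and let the source entropies be bounded by $h_0<h$. By Lemma 7 we may assume that $T$ is of type 1 or 2. Choose $h_0<h'<h$, and $R$ large with $h_0(R+1)<h'R$. Take a cross-section with gaps in $[R,R+1]$. Abramov's formula and Hochman's generator theorem give a generator with values in $A$. Proposition 6 then embeds the whole flow.

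To remove the uniform bound we follow [H1, H2]. By the Borel ergodic decomposition, write the source as a disjoint union of invariant Borel sets $X_k$, $k\ge0$, such that ergodic measures on $X_k$ have entropy in
$$[(1-2^{-k})h,\ (1-2^{-k-1})h).$$
Embed each piece separately. The intersection of two images carries no ergodic measure, since the entropy ranges are disjoint. So the set $X_{\rm bad}$ of points in some $X_k$ whose image lies in an earlier image is invariant and null. Using Proposition 2 for the pieces and deleting $X_{\rm bad}$ proves **Theorem A**.

For Theorem B, let $Z$ be the free part of a flow of type 1 with entropy less than $h/2$. Run the same argument with $X_0\sqcup Z$ in place of $X_0$. The set $X_{\rm bad}$ carries no invariant probability measure, so it embeds in $Z$ by the bounded case. Send it into the target through $Z$. This embeds the entire source.

For $T^t$ with $t>0$, embed the suspension of the given automorphism under the constant roof $t$ and restrict to its base. For $t<0$, pass to inverses.

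### Finitary universality

By rescaling time and Lemma 7, it suffices to treat $T^1$ for a flow of type 1 or 2.

For (F1), take a clopen marker set with return times $R,R+1$, and label each of its points by its return word. For suitable $h'<h$ and large integers $R$ there are at most $e^{h'R}$ labels. Apply Proposition 6 with $r$ the return time.

For (F2), we need a continuous generator on a set of full measure; compare [DK]. Let $\mu$ be the measure, with $h(\mu)<h'<h$. Restrict to the points of its support whose two half-orbits are dense in the support. This is a zero-dimensional system, and it remains one on every invariant conull subset. Take a clopen marker set $C$ with return times $R,R+1$, and let $\mu_C$ be the induced measure.

The return word has Shannon entropy at most $R(h(\mu)+o(1))$. Indeed, split it into blocks of length $k$, average over the $k$ offsets, and use concavity. This bounds its entropy by $(R/k)H_k(\mu_R)+O(k)$, where $H_k$ is $k$-block entropy and $\mu_R=R^{-1}\sum_{0\le i<R}\sigma^i\mu_C$. Since $\mu_R\to\mu$ in total variation, the claim follows.

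List the return words by decreasing probability, and encode the $i$-th by the binary expansion of $i$ without its leading digit. The resulting word $w(x)$ has length $O(R)$, and its mean length is at most the entropy in bits.

Let $B=\lceil\int|w|\,d\mu_C\rceil$. Append a dummy bit on a lexicographic initial interval, chosen so that the mean length becomes exactly $B$. This is possible because $\mu_C$ is non-atomic. After deleting the orbit of the interval's endpoint, the padded word is locally constant.

At each visit $x$ to $C$, write one left bracket for each bit of the padded word, followed by $B$ right brackets. Match the brackets in the usual way. Unmatched left and right brackets have equal frequency, by invariance and equality of the means. If this frequency were positive, an unmatched left bracket would precede an unmatched right one, which is impossible. So all brackets are matched on an invariant conull set.

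Label $x$ by $|w(x)|$, the presence or absence of padding, and the $B$ bits matched to its right brackets. This label is locally constant on that conull set. The label sequence determines the matching, and hence all return words. There are $O(R)2^B\le e^{h'R}$ labels for large $R$. Proposition 6 now gives an embedding whose restriction to a conull set $X_1$ is continuous.

Extend this restriction to $\overline{X_1}$ by a Borel selection from the closure of its graph. Extend further by a continuous retraction of the subshift onto $\overline{X_1}$. Every point of $X_1$ is a continuity point of the extension. This completes the proof of **Theorem B**. ∎

### Classification

Entropy is clearly an invariant. Conversely, let $X,Y$ be the free parts of two flows in Corollary D with equal entropy. Each has a unique measure of maximal entropy [BR], which is Bernoulli [Ra]. Bernoulli flows of equal entropy are isomorphic [O], and the isomorphism can be realized between invariant conull Borel sets [Z, Proposition B.5].

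Shrink its domain $X_*$ so that it carries no other invariant measure. All ergodic measures on $X\setminus X_*$ have entropy less than $h$. Treat $X_*$ as one more piece in the gluing argument above. This embeds $X$ in $Y$, up to a null set under Theorem A and everywhere under Theorem B.

By symmetry, $Y$ embeds in $X$. The Cantor–Bernstein construction preserves equivariance, Borel measurability and null sets, so it gives **Corollary D**. ∎

## 8. Proof of Theorem C

On $\{0,1\}^{\mathbb Z}$ define the Hölder function
$$f(y)=\sqrt2\,(1+2^{-n(y)}),\qquad n(y)=\inf\{i\ge0:y_i=1\},\qquad2^{-\infty}=0.$$
The orbits of $0^\infty$ and $(0^n1)^\infty$ have periods $\sqrt2$ and $\sqrt2(n+3-2^{-n})$. These generate a dense subgroup of $\mathbb R$. So the suspension $T$ is topologically weak mixing, and $T^1$ has specification.

Let $(X,S)$ be any minimal, topologically weak mixing subshift. We claim that no Borel map $\psi$ on an invariant comeager subset of $X$ satisfies $\psi\circ S=T^1\circ\psi$.

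Suppose there is one, and put $V=\psi^{-1}\{(y,s):y_0=1\}$. Since $f>1$, the $T^1$-orbit of $(y,s)$ visits the fibre over every shift of $y$.

If $V$ is meager, then a comeager set of points is mapped to the fibre over $0^\infty$. Otherwise $V$ is comeager in a nonempty open set. By minimality, a comeager set of orbits then visits $V$ with uniformly bounded gaps. The corresponding sequences $y$ have uniformly bounded runs of zeros.

In either case there is $\beta=2^{-n}\sqrt2$ such that, on an invariant comeager set, every roof value along the image orbit lies in $\beta\mathbb Z$. Write $\psi(x)=(y(x),s(x))$ and $e(x)=\exp(2\pi i\,s(x)/\beta)$. Then
$$e(Sx)=\lambda e(x),\qquad\lambda=\exp(2\pi i/\beta)\ne1.$$
The function $e(x)/e(x')$ is invariant under the transitive homeomorphism $S\times S$. By the topological zero–one law, it is constant on a comeager set. But $S\times\mathrm{id}$ multiplies it by $\lambda$. This contradiction proves the claim.

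Take $X$ to be the Chacon subshift, which is infinite, minimal, uniquely ergodic, weak mixing and of entropy zero. By the claim, $X$ does not embed in $T^1$, and its unit suspension does not embed in $T$.

Finally, suppose a map from $X$ is equivariant and continuous when restricted to a set of full measure. We may take that set invariant, and it is dense. By Kuratowski's extension theorem, the restriction extends continuously to a dense $G_\delta$, which we may also take invariant. The extension is equivariant by continuity, contradicting the claim. So (F1) and (F2) both fail, as does the property in Burguet's question. ∎
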